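\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sclr}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Exit time from a cone: a short proof]{A short proof of the exit time asymptotics for Brownian motion with drift in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garbit and Raschel on the six asymptotic regimes for the probability that Brownian motion with drift stays in a cone. Time inversion, optional stopping and Parseval's identity replace the analysis of the heat kernel, and analyticity of the boundary is not needed. The argument covers polar boundary drifts in every dimension. It also shows that the exponent $3/2$ for non-polar exterior drifts is valid if and only if the nearest points of the cone are non-degenerate, a condition missing from the original statement.
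\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta$ be a proper, open and connected subset of the sphere $\Sph^{d-1}$, $d\geq2$, and let $C=\{r\theta:r>0,\ \theta\in\Theta\}$. Under $\PP_x$, let $B$ be a Brownian motion with drift $a\in\RR^d$ started at $x\in C$, and put
\[
\tau_C=\inf\{t>0:B_t\notin C\}.
\]
This note is about estimates of the form
\begin{equation}\label{eq:asymptotics}
\PP_x[\tau_C>t]=\kappa h(x)t^{-\alpha}e^{-\gamma t}(1+o(1)),\quad t\to\infty.
\end{equation}

Without drift, the problem goes back to Spitzer \cite{Sp58} in the plane. It was solved in higher dimension by DeBlassie \cite{DB87}, and by Ba\~nuelos and Smits \cite{BS97}, who expanded the heat kernel of the cone in a series of Bessel functions. With a drift, Weyl chambers were studied by Biane, Bougerol and O'Connell \cite{BBO05} and by Pucha{\l}a and Rolski \cite{PR08}.

General cones were treated by Garbit and Raschel \cite{GR14}. In terms of the polar cone $C^\sharp=\{v:\sclr{v}{y}\leq0\text{ for all }y\in C\}$, they distinguish six regimes:
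\begin{enumerate}[label=\Alph*.]
\item polar interior drift: $a$ is an interior point of $C^\sharp$;
\item zero drift: $a=0$;
\item interior drift: $a\in C$;
\item boundary drift: $a\in\partial C\setminus\{0\}$;
\item non-polar exterior drift: $a\notin\overline C\cup C^\sharp$;
\item polar boundary drift: $a\in\partial C^\sharp\setminus\{0\}$.
\end{enumerate}
Their proof, the only one we know, applies Laplace's method to an integral of the heat kernel. At the vertex it relies on the series of \cite{BS97}, on the growth of the eigenvalues of $\Theta$, and on a pointwise comparison of every eigenfunction with the first one. At the other boundary points it relies on analytic continuation and on Taylor expansions of higher order. The heat kernel is also the tool in the recent study of small drifts by Hoang and Raschel \cite[section 5]{HR26}.

We keep the Laplace integral of \cite{GR14} and the scales on which it is studied there, and we simplify the rest in three ways.

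First, time inversion exchanges the drift and the starting point. The non-exit probability becomes a Gaussian average of one bounded function $\psi$, which solves an elliptic equation with constant coefficients. Cases C and D can be read off this formula. The exchange itself is classical: see Watanabe \cite{Wa75} and Gallardo and Yor \cite{GY05} for time inversion of Markov processes, and Katori \cite{Ka12} for a version in Weyl chambers.

Second, at the vertex we only need convergence in the mean. Optional stopping gives the Fourier coefficients on spheres, and Parseval's identity shows that the first one dominates. No estimate on eigenvalues or eigenfunctions is involved. This settles cases A and B.

Third, in cases E and F we take the height above the boundary as a coordinate before rescaling. Only the normal derivative then appears, whatever the dimension and the order of contact.

Apart from the existence of the eigenfunctions, which enter the statement, we quote only textbook facts on Brownian motion and elliptic equations. No result of \cite{GR14} or \cite{BS97} is used.

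\section{Assumptions on the cone and statements of results}

\subsection{Assumptions on the cone}
As in \cite{GR14}, we assume throughout:
\begin{enumerate}
\item[(C1)] The set $\Theta$ is normal (piecewise infinitely differentiable).
\end{enumerate}
This serves only to provide an orthonormal basis $(m_j)_{j\geq1}$ of $L^2(\Theta)$ made of eigenfunctions of $-\Delta_{\Sph^{d-1}}$ that vanish continuously on $\partial\Theta$, with eigenvalues $0<\lambda_1<\lambda_2\leq\cdots$ and $m_1>0$; see \cite[page 169]{Ch84}. Set
\[
\alpha_j=\sqrt{\lambda_j+(d/2-1)^2},\qquad p_j=\alpha_j-(d/2-1),\qquad u_j(r\theta)=r^{p_j}m_j(\theta).
\]
Since $p_j(p_j+d-2)=\lambda_j$, the function $u_j$ is harmonic in $C$. It vanishes continuously on $\partial C$. We write $u=u_1$ and $b=(2^{\alpha_1}\Gamma(\alpha_1+1))^{-1}$.

In cases D, E and F, the real-analyticity required in \cite{GR14} can be weakened to:
\begin{enumerate}
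\item[(C2)] The set $\Theta$ is a domain of class $\mathcal C^3$.
\end{enumerate}
Given $\xi\in\partial C\setminus\{0\}$, take the inner unit normal $n$ at $\xi$ as the last vector of an orthonormal basis. Points near $\xi$ can then be written
\begin{equation}\label{eq:coordinates}
y=\xi+(z,g(z)+s),\qquad z\in\RR^{d-1},\ s\in\RR,
\end{equation}
where $g(0)=0$, $\nabla g(0)=0$, and $y\in C$ if and only if $s>0$.

Let $\delta=d(a,C)$ and $\Pi(a)=\{\xi\in\overline C:|\xi-a|=\delta\}$. In case E we suppose, following \cite{GR14}:
\begin{enumerate}
\item[(C3)] The set $\Pi(a)$ is finite.
\end{enumerate}
In that case $0<\delta<|a|$, because $\sclr{a}{y}>0$ for some $y\in C$. So each $\xi\in\Pi(a)$ lies in $\partial C\setminus\{0\}$, and $a=\xi-\delta n$. With $M_\xi=\mathrm{Id}+\delta\nabla^2g(0)$, we have
\begin{equation}\label{eq:phase}
|y-a|^2=|z|^2+(\delta+g(z)+s)^2=\delta^2+\sclr{z}{M_\xi z}+2\delta s+o(|z|^2+|s|).
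\end{equation}
The matrix $M_\xi$ is positive semi-definite, since $\xi$ is a nearest point. We call $\xi$ \emph{non-degenerate} if $\det M_\xi>0$. This is automatic for convex cones and for planar cones.

In case F, the \emph{contact points} are the elements of $\Theta_c=\overline\Theta\cap a^\perp$. There is at least one, since otherwise $\sclr{a}{\cdot}<0$ on the compact set $\overline\Theta$ and $a$ is interior to $C^\sharp$. Given $\theta\in\Theta_c$, choose an orthonormal basis with $\theta=e_1$ and $a=-|a|e_d$. Then $C\subset\{y_d>0\}$, so $\theta\in\partial C$ and $n=e_d$. Near $\theta$, the section $C\cap\{y_1=1\}$ consists of the points
\begin{equation}\label{eq:section}
\omega=(1,z,g_\theta(z)+s),\qquad z\in\RR^{d-2},\ s>0,
\end{equation}
for some function $g_\theta\geq0$ vanishing at $0$. Our assumption in case F is:
\begin{enumerate}
\item[(C4)] The set $\Theta_c$ is finite, and $g_\theta(z)=Q_\theta(z)+o(|z|^{q_\theta})$ for each $\theta\in\Theta_c$, where $Q_\theta$ is a homogeneous polynomial of degree $q_\theta\geq2$, positive away from $0$.
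\end{enumerate}
We put $\nu_\theta=(d-2)/q_\theta$ and $\nu=\max_{\theta\in\Theta_c}\nu_\theta$.

If $d=2$, there is no variable $z$, and (C2) and (C4) always hold in case F, with $\nu=0$. If $d=3$, $\Theta$ is real-analytic and $\Theta_c$ is finite, then (C4) holds with $Q_\theta$ the first non-zero term of the Taylor series of $g_\theta$. These are the two situations treated in \cite{GR14}.

\subsection{Main results}

\begin{maintheorem}
Let $C$ be a normal cone and $x\in C$. Then \eqref{eq:asymptotics} holds with $0<\kappa h(x)<\infty$, $\gamma=d(a,C)^2/2$ and
\[
\alpha=\begin{cases}
\alpha_1+1&\text{in case A,}\\
p_1/2&\text{in case B,}\\
0&\text{in case C,}\\
1/2&\text{in case D, under {\rm(C2)},}\\
3/2&\text{in case E, under {\rm(C2)} and {\rm(C3)}, if no $\xi\in\Pi(a)$ is degenerate,}\\
p_1/2+1&\text{in case F, if $d=2$,}\\
p_1/2+1+\nu/2&\text{in case F, for any $d$, under {\rm(C2)} and {\rm(C4)}.}
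\end{cases}
\]
If in case E some $\xi\in\Pi(a)$ is degenerate, then $t^{3/2}e^{\gamma t}\PP_x[\tau_C>t]\to\infty$.
\end{maintheorem}

The values of $\kappa$ and $h$ are given in Theorems \ref{thm:A}--\ref{thm:F}. Non-degeneracy is not listed among the hypotheses of \cite{GR14}, but it is the condition for the integral defining the constant $\kappa_E$ there to converge. By the last assertion, our theorem covers every case in which the original statement holds with a finite constant.

\section{The example of an elliptic cone}

Degenerate points do occur under the hypotheses of \cite{GR14}. Take
\[
C=\Big\{y\in\RR^3:y_3<\sqrt{y_1^2+2y_2^2}\Big\},\qquad a=(1,0,3).
\]
This cone is real-analytic. We are in case E, since $a\notin\overline C$, $e_1\in C$ and $\sclr{a}{e_1}>0$. On $\partial C$ we have $y_2^2=(y_3^2-y_1^2)/2$, and hence
\[
|y-a|^2=2+\tfrac12(y_1-2)^2+\tfrac32(y_3-2)^2.
\]
Thus $\Pi(a)$ is the single point $\xi=(2,0,2)$. Along the boundary curve $(2,z,\sqrt{4+2z^2})$ we get $|y-a|^2=2+O(z^4)$, so $\xi$ is degenerate by \eqref{eq:phase}. For this cone and this drift, \eqref{eq:asymptotics} fails with $\alpha=3/2$.

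\section{Preliminary results}

From now on $x\in C$ is fixed. We denote by $W$ a standard Brownian motion and by $Z$ a standard Gaussian vector in $\RR^d$. The positive constants $c$ and $K$ may depend on $C$, $a$ and $x$.

\subsection{Expression of the non-exit probability}
For $y\in\RR^d$, define
\[
\psi(y)=\psi_x(y)=\PP[y+\sigma x+W_\sigma\in C\text{ for all }\sigma\geq0],\qquad
F(y)=(2\pi)^{-d/2}e^{\sclr{x}{y}}\psi(y).
\]
Both functions vanish outside $C$, and neither depends on $a$.

\begin{lemma}\label{lem:inversion}
For $t>0$ and any Borel function $\phi$ of polynomial growth,
\begin{align}
\EE_x[\phi(B_t/t);\tau_C>t]&=\EE\big[(\phi\psi)(a+x/t+Z/\sqrt t)\big]\label{eq:average}\\
&=e^{-\sclr{a}{x}-|x|^2/(2t)}\,t^{d/2}\int_C\phi(y)F(y)e^{-t|y-a|^2/2}\dd y.\label{eq:integral}
\end{align}
\end{lemma}

\begin{proof}
Write $B_t=x+ta+W_t$. By time inversion, $Y_\sigma=\sigma B_{1/\sigma}=a+\sigma x+\sigma W_{1/\sigma}$ is a Brownian motion with drift $x$ started at $a$. Since $C$ is a cone,
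\[
\{\tau_C>t\}=\{Y_\sigma\in C\text{ for all }\sigma\geq1/t\}.
\]
The Markov property of $Y$ at time $1/t$ gives \eqref{eq:average}. Writing out the Gaussian density gives \eqref{eq:integral}.
\end{proof}

Taking $a=0$ and $t=1$, we see that the heat kernel of the cone satisfies
\begin{equation}\label{eq:kernel}
p^C(1,x,y)=(2\pi)^{-d/2}e^{-|x-y|^2/2}\psi_x(y).
\end{equation}
This identity is needed only to compare our constants with those of \cite{GR14}.

\begin{lemma}\label{lem:equation}
In $C$, the function $F$ is smooth and positive, and $\Delta F=|x|^2F$.
\end{lemma}

\begin{proof}
By the strong Markov property, the bounded function $\psi$ is harmonic in $C$ for Brownian motion with drift $x$. It is therefore smooth and solves $\frac12\Delta\psi+\sclr{x}{\nabla\psi}=0$, which is the stated equation. By \eqref{eq:average} it is not identically zero, so it is positive by the strong maximum principle.
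\end{proof}

\subsection{General strategy}
Put $\gamma=\delta^2/2$. In cases C and D we use \eqref{eq:average} with $\phi=1$. In the other cases we use \eqref{eq:integral}, which gives
\begin{equation}\label{eq:I}
\PP_x[\tau_C>t]\sim e^{-\sclr{a}{x}}e^{-\gamma t}J(t),\qquad
J(t)=t^{d/2}\int_CF(y)e^{-t(|y-a|^2-\delta^2)/2}\dd y.
\end{equation}
On the complement in $C$ of any neighborhood of $\Pi(a)$ we have $|y-a|^2-\delta^2\geq c$. As $J(1)<\infty$, this region contributes at most $t^{d/2}e^{-c(t-1)/2}J(1)$ for $t\geq1$, which is exponentially small.

If $a\in C^\sharp$, then $|y-a|^2\geq|y|^2+|a|^2$ on $\overline C$, so $\Pi(a)=\{0\}$ and $\delta=|a|$. We then rescale at the vertex. Define
\[
F_\eps(y)=\eps^{-p_1}F(\eps y)\quad(\eps>0),\qquad F_0(y)=b\,u(x)u(y).
\]
Replacing $y$ by $\eps y$ in \eqref{eq:I} yields
\begin{equation}\label{eq:scaled}
J(t)=t^{d/2}\eps^{p_1+d}\int_CF_\eps(y)e^{t\eps\sclr{a}{y}-t\eps^2|y|^2/2}\dd y.
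\end{equation}

\section{Precise statements and proofs of Theorems \ref{thm:A}--\ref{thm:F}}

\subsection{Case A (polar interior drift)}
Define
\[
\kappa_A=b\int_Cu(y)e^{\sclr{a}{y}}\dd y,\qquad h_A(x)=e^{-\sclr{a}{x}}u(x).
\]

\begin{theorem}\label{thm:A}
If $a$ is interior to $C^\sharp$, then $\PP_x[\tau_C>t]\sim\kappa_Ah_A(x)t^{-(\alpha_1+1)}e^{-t|a|^2/2}$.
\end{theorem}

\begin{proof}
For some $c>0$ and all $y\in C$ we have $a+cy/|y|\in C^\sharp$, whence $\sclr{a}{y}\leq-c|y|$. Since $p_1+d/2=\alpha_1+1$, the choice $\eps=1/t$ in \eqref{eq:scaled} gives
\[
t^{\alpha_1+1}J(t)=\int_CF_{1/t}(y)e^{\sclr{a}{y}-|y|^2/(2t)}\dd y.
\]
By Lemma \ref{lem:vertex} below, replacing $F_{1/t}$ by $F_0$ changes this by $o(1)$. Dominated convergence then gives the limit $\kappa_Au(x)$.
\end{proof}

\begin{lemma}\label{lem:vertex}
For every $c>0$, we have $\int_C|F_\eps-F_0|\,e^{-c|y|}\dd y\to0$ as $\eps\to0$.
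\end{lemma}

\begin{proof}
We compute the coefficients $f_j(r)=\int_\Theta F(r\theta)m_j(\theta)\dd\theta$, which are continuous in $r>0$. As $F$ does not depend on the drift, we may take $a=0$. Then $u_j(B_{t\wedge\tau_C})$ is a martingale, because $u_j$ is harmonic in $C$, continuous on $\overline C$ and of polynomial growth. Since $u_j$ is homogeneous and vanishes on $\partial C$,
\[
u_j(x)=t^{p_j}\,\EE_x[u_j(B_t/t);\tau_C>t].
\]
By \eqref{eq:integral} in polar coordinates, this reads
\[
\int_0^\infty f_j(r)r^{p_j+d-1}e^{-tr^2/2}\dd r=u_j(x)\,t^{-\alpha_j-1}e^{|x|^2/(2t)},\qquad t>0.
\]
Expand the last exponential and use $\int_0^\infty r^{2\beta+1}e^{-tr^2/2}\dd r=2^\beta\Gamma(\beta+1)t^{-\beta-1}$ with $\beta=\alpha_j+k$. Uniqueness of Laplace transforms gives
\begin{equation}\label{eq:coefficients}
f_j(r)=u_j(x)\,r^{p_j}\sum_{k\geq0}\frac{(r|x|/2)^{2k}}{2^{\alpha_j}\,k!\,\Gamma(\alpha_j+k+1)}.
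\end{equation}
In particular $r^{-p_1}f_1(r)\to b\,u(x)$ as $r\to0$. The sum increases with $r$, so $|f_j(r)|\leq r^{p_2}|f_j(1)|$ for $j\geq2$ and $r\leq1$. By Parseval's identity,
\[
\|F_r-F_0\|_{L^2(\Theta)}\leq|r^{-p_1}f_1(r)-b\,u(x)|+r^{p_2-p_1}\|F\|_{L^2(\Theta)},\qquad r\leq1.
\]
Hence $N(r)=\|F_r-F_0\|_{L^1(\Theta)}$ is bounded on $(0,1]$ and tends to $0$ with $r$. Since $0\leq\psi\leq1$, it follows that $N(r)\leq Ke^{|x|r}$ for all $r>0$. The integral in the statement equals $\int_0^\infty N(\eps r)r^{p_1+d-1}e^{-cr}\dd r$, and dominated convergence applies for $\eps|x|\leq c/2$.
\end{proof}

Formula \eqref{eq:coefficients} recovers the coefficients of the Bessel series of \cite{BS97}. We never need to sum that series pointwise.

\subsection{Case B (zero drift)}
Define $\kappa_B=b\int_Cu(y)e^{-|y|^2/2}\dd y$.

\begin{theorem}\label{thm:B}
If $a=0$, then $\PP_x[\tau_C>t]\sim\kappa_Bu(x)t^{-p_1/2}$.
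\end{theorem}

\begin{proof}
With $\eps=1/\sqrt t$, formula \eqref{eq:scaled} becomes $t^{p_1/2}J(t)=\int_CF_\eps(y)e^{-|y|^2/2}\dd y$. This tends to $\kappa_Bu(x)$ by Lemma \ref{lem:vertex}.
\end{proof}

\subsection{Case C (interior drift)}

\begin{theorem}\label{thm:C}
If $a\in C$, then $\PP_x[\tau_C>t]\to\psi_x(a)>0$.
\end{theorem}

\begin{proof}
Let $t\to\infty$ in \eqref{eq:average}. The function $\psi$ is bounded, and it is continuous and positive at $a$ by Lemma \ref{lem:equation}.
\end{proof}

\subsection{Case D (boundary drift)}
Define $\kappa_D=1/\sqrt{2\pi}$ and $h_D(x)=\partial_n\psi_x(a)$, where $\partial_n$ is the inner normal derivative.

\begin{theorem}\label{thm:D}
Assume {\rm(C2)}. If $a\in\partial C\setminus\{0\}$, then $\PP_x[\tau_C>t]\sim\kappa_Dh_D(x)t^{-1/2}$.
\end{theorem}

\begin{proof}
In the coordinates \eqref{eq:coordinates} at $\xi=a$, we have $s=\sclr{y-a}{n}+O(|y-a|^2)$. So Lemma \ref{lem:boundary} below gives
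\[
\sqrt t\,\psi(a+x/t+Z/\sqrt t)\longrightarrow\partial_n\psi(a)\,\sclr{Z}{n}^+.
\]
Together with $\psi\leq1$, it also gives $\psi(y)\leq K|y-a|$ on $\RR^d$. The left-hand side is thus at most $K(|x|+|Z|)$ for $t\geq1$. Take expectations, and use \eqref{eq:average} and $\EE[\sclr{Z}{n}^+]=1/\sqrt{2\pi}$.
\end{proof}

We need two standard facts on elliptic equations. Assume (C2), let $U$ be a small ball centered at $\xi\in\partial C\setminus\{0\}$, and let $U'$ be a smaller concentric ball. Let $G$ be continuous on $\overline C\cap\overline U$ and zero on $\partial C\cap U$, with $\Delta G=kG$ in $C\cap U$ for a constant $0\leq k\leq|x|^2$.
\begin{enumerate}
\item[(S)] (Schauder; \cite[Lemma 6.18 and Corollary 6.7]{GT83}.) The function $G$ is $\mathcal C^2$ on $\overline C\cap U$, and $\|G\|_{\mathcal C^2(\overline C\cap U')}\leq K\sup_{C\cap U}|G|$, with $K$ independent of $G$ and $k$.
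\item[(H)] (Hopf; \cite[Lemma 3.4]{GT83}.) If $G>0$ in $C\cap U$, then $\partial_nG(\xi)>0$.
\end{enumerate}

\begin{lemma}\label{lem:boundary}
Assume {\rm(C2)} and let $\xi\in\partial C\setminus\{0\}$. Then $\partial_n\psi(\xi)>0$ and, in the coordinates \eqref{eq:coordinates},
\[
\psi(y)=s^+\big(\partial_n\psi(\xi)+o(1)\big),\qquad y\to\xi.
\]
\end{lemma}

\begin{proof}
By Girsanov's theorem and the Cauchy--Schwarz inequality,
\[
\psi(y)^2\leq e^{|x|^2}\,\PP[y+W_\sigma\in C\text{ for all }\sigma\leq1].
\]
Smooth boundary points are regular for Brownian motion \cite[section 4.2]{KS91}, so $\psi$ vanishes continuously on $\partial C\setminus\{0\}$. By Lemma \ref{lem:equation}, (S) and (H) apply to $F$. Thus $\psi$ is $\mathcal C^1$ up to the boundary and $\partial_n\psi(\xi)>0$. The expansion is the mean value theorem in the variable $s$.
\end{proof}

The slit plane is not a domain of class $\mathcal C^3$, as it lies on both sides of its boundary. The same proof applies on each side, and $h_D$ is then the sum of the two normal derivatives.

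\subsection{Case E (non-polar exterior drift)}
With the convention $1/0=\infty$, define
\[
\kappa_E=\frac1{\sqrt{2\pi}\,\delta^2},\qquad
h_E(x)=\sum_{\xi\in\Pi(a)}\frac{e^{\sclr{x}{\xi-a}}\,\partial_n\psi_x(\xi)}{\sqrt{\det M_\xi}}.
\]
By Lemma \ref{lem:boundary}, $h_E(x)$ is positive, and it is finite exactly when no $\xi$ is degenerate.

\begin{theorem}\label{thm:E}
Assume {\rm(C2)} and {\rm(C3)}. If $a\notin\overline C\cup C^\sharp$, then
\[
t^{3/2}e^{t\delta^2/2}\,\PP_x[\tau_C>t]\longrightarrow\kappa_Eh_E(x).
\]
\end{theorem}

\begin{proof}
Up to an exponentially small error, $J(t)$ is the sum of the contributions $J_\xi(t)$ of small disjoint boxes $\{|z|<\eta,\ 0<s<\eta\}$ at the points $\xi\in\Pi(a)$. The coordinates \eqref{eq:coordinates} have Jacobian $1$. Setting $z=w/\sqrt t$ and $s=v/t$, we get
\[
t^{3/2}J_\xi(t)=\int_{|w|<\eta\sqrt t}\int_0^{\eta t}tF(y)\,e^{-t(|y-a|^2-\delta^2)/2}\dd v\dd w.
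\]
By Lemma \ref{lem:boundary} and \eqref{eq:phase}, the integrand tends to $\partial_nF(\xi)\,v\,e^{-\delta v-\sclr{w}{M_\xi w}/2}$. The integral of this limit over $v>0$ and $w\in\RR^{d-1}$ is
\[
\frac{(2\pi)^{(d-1)/2}\,\partial_nF(\xi)}{\delta^2\sqrt{\det M_\xi}}
=\kappa_E\,\frac{e^{\sclr{x}{\xi}}\,\partial_n\psi(\xi)}{\sqrt{\det M_\xi}}.
\]
If $\xi$ is degenerate, Fatou's lemma gives $t^{3/2}J_\xi(t)\to\infty$. Otherwise, for $\eta$ small, we have $F(y)\leq Ks$ and $|y-a|^2-\delta^2\geq2c(|z|^2+s)$ in the box. The integrand is then dominated by $Kve^{-c(|w|^2+v)}$, and we can pass to the limit. We conclude with \eqref{eq:I}.
\end{proof}

\subsection{Case F (polar boundary drift)}
Put $\mu=(p_1+d-2-\nu)/2$, which is positive because $\nu\leq d-2$. Define $h_F(x)=e^{-\sclr{a}{x}}u(x)$ and
\[
\kappa_F=\frac{b\,2^{\mu-1}\Gamma(\mu)}{|a|^{2+\nu}}\sum_{\theta\in\Theta_c:\ \nu_\theta=\nu}\partial_nu(\theta)\int_{\RR^{d-2}}e^{-Q_\theta(w)}\dd w.
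\]
This constant is positive by (H). When $d=2$, the last integral is $1$, and the variables $z,w$ and the functions $g_\theta,Q_\theta$ are to be omitted below.

\begin{theorem}\label{thm:F}
Let $a\in\partial C^\sharp\setminus\{0\}$. If $d=2$, or more generally under {\rm(C2)} and {\rm(C4)},
\[
\PP_x[\tau_C>t]\sim\kappa_Fh_F(x)\,t^{-(p_1/2+1+\nu/2)}e^{-t|a|^2/2}.
\]
\end{theorem}

\begin{proof}
To each $\theta\in\Theta_c$ attach the thin cone of points $y=r\omega$, where $r>0$ and $\omega$ is given by \eqref{eq:section} with $|z|<\eta$ and $0<s<\eta$. For small $\eta$ these cones are disjoint. On the rest of $C$ we have $\sclr{a}{y}\leq-c|y|$, by compactness. As in case A, this rest contributes $O(t^{-p_1-d/2})$ to $J(t)$, which is smaller than the announced order by a factor $t^{-\mu}$. Since $\Pi(a)=\{0\}$, we may also restrict each thin cone to $r<\eta$. Call its contribution $J_\theta(t)$.

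We have $\mathrm dy=r^{d-1}\dd r\dd z\dd s$ and $F(y)=r^{p_1}F_r(\omega)$. Setting $r=\rho/\sqrt t$, $s=v/\sqrt t$ and $z=t^{-1/(2q_\theta)}w$, we get
\[
t^{p_1/2+1+\nu_\theta/2}J_\theta(t)=\int\rho^{p_1+d-1}\,v\,\frac{F_r(\omega)}{s}\,
e^{-|a|\rho(\sqrt t\,g_\theta(z)+v)-\rho^2|\omega|^2/2}\dd v\dd w\dd\rho,
\]
over a domain that increases to $\{v>0,\ w\in\RR^{d-2},\ \rho>0\}$. By (C4) and Lemma \ref{lem:corner} below, the integrand tends to
\[
b\,u(x)\,\partial_nu(\theta)\,\rho^{p_1+d-1}\,v\,e^{-|a|\rho(Q_\theta(w)+v)-\rho^2/2}.
\]
For $\eta$ small we have $F_r(\omega)/s\leq K$ and $g_\theta\geq Q_\theta/2$, and always $|\omega|\geq1$. So the integrand is dominated by a multiple of the same expression with $Q_\theta/2$ in place of $Q_\theta$.

In the limit expression, integration in $v$ gives a factor $(|a|\rho)^{-2}$, and integration in $w$ gives $(|a|\rho)^{-\nu_\theta}\int e^{-Q_\theta}$. There remains $\int_0^\infty\rho^{p_1+d-3-\nu_\theta}e^{-\rho^2/2}\dd\rho$, which is finite, and equal to $2^{\mu-1}\Gamma(\mu)$ when $\nu_\theta=\nu$. The same computation shows that the dominating function is integrable. Only the points with $\nu_\theta=\nu$ contribute to the leading order, and \eqref{eq:I} gives the result.
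\end{proof}

\begin{lemma}\label{lem:corner}
Assume {\rm(C2)}. With $\omega$ as in \eqref{eq:section}, $F_r(\omega)/s\to b\,u(x)\,\partial_nu(\theta)$ as $(r,z,s)\to0$.
\end{lemma}

\begin{proof}
The function $F_r$ is non-negative and continuous on $\RR^d\setminus\{0\}$. It vanishes outside $C$ and satisfies $\Delta F_r=r^2|x|^2F_r\geq0$ in $C$. It is therefore subharmonic on $\RR^d\setminus\{0\}$. By Lemma \ref{lem:vertex} and the sub-mean value inequality, the $F_r$ with $r$ small are uniformly bounded near $\theta$. By (S), they are bounded in $\mathcal C^2$ on a neighborhood of $\theta$ in $\overline C$. The Arzel\`a--Ascoli theorem and Lemma \ref{lem:vertex} now show that $F_r\to F_0$ in $\mathcal C^1$ on such a neighborhood. The claim follows from the mean value theorem in the variable $s$.
\end{proof}

\begin{remark}
Through \eqref{eq:kernel}, the constants in Theorems \ref{thm:A}--\ref{thm:F} agree with those in the arXiv version of \cite{GR14}, once four slips there are corrected. In case C, $e^{|x-a|^2}$ should be $e^{|x-a|^2/2}$. In the integrand of $\kappa_E$, the quadratic term needs a factor $1/2$. The planar eigenfunctions are normalized by $\sqrt{2/\beta}$ rather than $2/\beta$, where $\beta$ is the opening angle. In case F with $d=3$ and $Q_\theta(z)=cz^q$, the factor $c^{-1-1/q}$ should be $c^{-1/q}$.
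\end{remark}

\end{document}
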